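# The Yangian of a surface and its triangular decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconescu, Porta and Sala let the cohomological Hall algebra (COHA) of torsion sheaves on a smooth projective surface $S$ act, on the left and on the right, on the Borel–Moore homology of the stack of torsion-free sheaves. They call the algebra generated by the two actions the Yangian of $S$. We prove a straightening law for these actions: the commutator of a raising and a lowering operator is a limit of sums of normally ordered products of strictly smaller weight, with tautological coefficients. It holds for every surface, in every rank, and for all pure classes of the COHA, in particular for all algebraic cycles. The supporting curves may move and may be singular, reducible or non-reduced.

It follows that the completed Yangian of pure classes is topologically spanned by the products $Y^-Y^0Y^+$, where $Y^0$ is the algebra of tautological classes. We also show that it is the closure of a localization of the single half $Y^-$. For regular surfaces with globally generated canonical bundle, we show that the lowering action is faithful.

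## 1. Introduction

### 1.1. What is the Yangian of a surface?

Let $S$ be a smooth connected projective complex surface. Let $\mathfrak T=\bigsqcup_\alpha\mathfrak T_\alpha$ and $\mathfrak M=\bigsqcup_v\mathfrak M_v$ be the stacks of torsion sheaves and of nonzero torsion-free sheaves on $S$, graded by Chern character. The Borel–Moore homology of $\mathfrak T$ is an algebra, the COHA of torsion sheaves [KV]. The stack of exact sequences

$$0\to E\to G\to T\to 0,\qquad E,G\in\mathfrak M,\quad T\in\mathfrak T, \tag{1}$$

attaches to a class $a$ of the COHA two operators on $\mathbf V=\bigoplus_v\mathbf V_v=\bigoplus_v H^{BM}_*(\mathfrak M_v)$. The *raising operator* $e(a)$ passes from $E$ to $G$, and the *lowering operator* $f(a)$ passes from $G$ to $E$. These are the left and right actions of [DPS], where the algebra that they generate is named the Yangian of $S$.

### 1.2. Why look for a triangular decomposition?

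The name comes from quivers, whose preprojective COHAs are the positive parts of Maulik–Okounkov Yangians [BD, SV]. The guiding problem of [DPS] is to find, for a surface, a whole algebra with a triangular decomposition in which the COHA is one half. Their construction gives a candidate, and one has to understand how its two halves interact.

For zero-dimensional sheaves, commutators have been computed in [Na, Gr, Ba, Ne, To, Zh, MMSV]. For modifications along curves there are results for special configurations, mostly of $(-2)$-curves [GKV, Yo, DeH], and one half of the algebra is computed for Kleinian resolutions in [DPSSV]. Jindal and Lim [JL] double the COHA of torsion sheaves on a smooth curve. For arbitrary torsion sheaves on a surface, [DPS] proves that operators with disjoint supports commute, and leaves the general commutator open.

The known computations start from explicit generators with simple moduli. For a general surface no such generators are known, and the stacks involved are very singular. Our argument uses no generators.

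### 1.3. The straightening law

We work with the subalgebra $\mathbf H=\bigoplus_\alpha\mathbf H_\alpha$ of *pure* classes of the COHA, that is, classes of lowest Hodge weight. It contains all algebraic cycles and is stable under multiplication by tautological classes. For a K3 surface it is the whole COHA (Remark I.3.1). No purity condition is imposed on $\mathbf V$.

Let $\Lambda$ be the algebra of tautological classes, and let $N^+$ be the monoid of Chern characters of torsion sheaves.

**Theorem A** (Theorem III.1.3). *Let $a\in\mathbf H_\alpha$ and $b\in\mathbf H_\beta$. Fix $v$ and a quasi-compact open substack $\mathcal U\subset\mathfrak M_{v+\alpha-\beta}$. There are finitely many*

$$\kappa_i\in N^+\smallsetminus\{0\},\qquad a_i\in\mathbf H_{\alpha-\kappa_i},\qquad b_i\in\mathbf H_{\beta-\kappa_i},\qquad\lambda_i\in\Lambda$$

*such that, for every $m\in\mathbf V_v$,*

$$[e(a),f(b)]\,m=\sum_i f(b_i)\,\lambda_i\,e(a_i)\,m\qquad\text{on }\mathcal U .$$

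Let $Y$ be the algebra generated by $e(\mathbf H)$, $f(\mathbf H)$ and the projections onto the $\mathbf V_v$, closed in the topology defined by restriction to quasi-compact open substacks (Definition I.3.2). Let $Y^+,Y^0,Y^-$ be the algebras of raising, tautological and lowering operators.

**Theorem B** (Theorem III.2.3). *The Yangian contains $Y^0$, and*

$$Y=\overline{Y^-\,Y^0\,Y^+}.$$

*More precisely, a word of total raising weight $\alpha$ and total lowering weight $\beta$ lies in the closure of $\sum_{\kappa\in N^+}f(\mathbf H_{\beta-\kappa})\,\Lambda\,e(\mathbf H_{\alpha-\kappa})$.*

The bound on the weights is independent of the rank. It gives the same decomposition for the subalgebra attached to any face of $N^+$, for example to the sheaves supported on the fibers of a fibration.

### 1.4. How large is one half?

Fix a very ample line bundle $\mathcal O(1)$, and let $\tau$ be the automorphism of $\mathbf V$ induced by $E\mapsto E(1)$.

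**Theorem C** (Theorem III.2.2). *On each $\mathbf V_v$, the operator $\tau^{-1}$ is a lowering operator and $\tau$ is a raising operator. Moreover,*

$$Y=\overline{\textstyle\bigcup_{j\ge0}\tau^jY^-}.$$

Thus inverting one operator in one half yields a dense subalgebra of the whole Yangian. Modifications along curves are essential here. The model is the spherical Hecke algebra of $GL_r$, which is obtained from its positive part by inverting a central element.

**Theorem D** (Theorem III.3.1). *If $H^1(S,\mathcal O_S)=0$ and $\omega_S$ is globally generated, then the lowering action of the whole COHA on $\mathbf V$ is faithful.*

This covers K3 surfaces and smooth surfaces of degree at least four in $\mathbb P^3$.

### 1.5. The method

A modification along a curve $D$ only sees the restriction of a sheaf to a thickening $nD$. Such restrictions lie in a *smooth* stack, even when $\mathfrak M$ is singular. We lift both composites of $e(a)$ and $f(b)$ to classes on a correspondence over this stack, stratified by relative position. The two classes agree on the open stratum. We then show that every pure class on a stratum is the restriction of a sum of normally ordered products, and argue by induction on the support.

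Induction on relative position is standard for convolution algebras, see [BFN], and support arguments for commutators go back to [Na]. The statement about strata adapts the diagonal argument of Ellingsrud–Strømme and Beauville [ES, Be]. To run it on non-reduced curves and for non-pure sheaves, we compactify using Quot schemes and stable pairs [Wa, Li] together.

### 1.6. Further directions

The triangular decomposition proved here is a spanning statement. In a fixed rank, normally ordered products satisfy linear relations, as Theorem C shows. We do not determine these relations. The right-hand side of Theorem A is not explicit, and may depend on $v$ and $\mathcal U$. We do not treat non-pure classes of the COHA, except in Theorem D.

### Outline

Part I sets up the homological tools and defines the Yangian. Part II studies sheaves on thickened curves, and its main result is Theorem II.3.1. Part III deduces Theorems A–D.

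### Notation

Homology has rational coefficients, and commutators follow the Koszul sign rule. Stacks are classical, and proper morphisms are representable. We write $\alpha'\le\alpha$ if $\alpha-\alpha'\in N^+$. This is a partial order. For a sheaf $J$ of dimension at most one, $d(J)$ is the coefficient of the linear term of its Hilbert polynomial.

# Part I. Hecke operators and pure classes

This part recalls the operations that we use and fixes the definition of $Y$.

## I.1. Pure classes

Call a stack *bounded* if it is the quotient of a separated algebraic space of finite type by a general linear group. Its cohomology and Borel–Moore homology are computed on the usual finite-dimensional approximations, and carry mixed Hodge structures [De]. By functorial resolution of singularities, it receives a proper surjection from a smooth bounded stack. All stacks below are increasing unions of bounded open substacks. For a fixed Chern character and degree, their (co)homology is defined as the inverse limit.

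The weights of $H_i^{BM}$ are at least $-i$. Set

$$PH_i=W_{-i}H^{BM}_i,\qquad PH^i=W_iH^i ,$$

and call these classes *pure*. On smooth stacks, Poincaré duality identifies the two notions.

**Lemma I.1.1.**

1. *Pure homology classes are preserved by proper pushforward, smooth pullback, refined Euler classes and cap product with $PH^*$. For bounded stacks, $PH_*(\mathcal X\times\mathcal X')=PH_*(\mathcal X)\otimes PH_*(\mathcal X')$.*
2. *If $\mathcal Z$ is closed in a bounded stack $\mathcal X$, then $PH_*(\mathcal Z)\to PH_*(\mathcal X)\to PH_*(\mathcal X\smallsetminus\mathcal Z)\to0$ is exact.*
3. *A proper surjection of bounded stacks is surjective on $PH_*$.*

*Proof.* The operations in (1) are morphisms of mixed Hodge structures, up to the appropriate Tate twist. For (2), apply the exact functor $W_{-i}$ to the localization sequence and note that $W_{-i}H^{BM}_{i-1}=0$.

For (3), pass to approximations. Over some nonempty open subset of the reduced target, a closed subspace of the source is a finite étale cover, so the claim holds over that subset. Conclude by (2) and Noetherian induction. ∎

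By (2), pure classes extend from open substacks, also when the ambient stack is not bounded.

**Recollection I.1.2.** If one removes from a vector bundle over $\mathcal X$ a closed subset of fiberwise codimension at least $c$, then pullback from $\mathcal X$ to the complement is an isomorphism on $H^j$ for $j<2c-1$.

## I.2. Virtual pullbacks

**Construction I.2.1.** Let $\mathcal V=[\mathcal V^0\to\mathcal V^1]$ be a complex of vector bundles on $\mathcal X$. Its *linear stack* $q\colon\mathbb V(\mathcal V)\to\mathcal X$ is the zero locus of the induced section of $\mathcal V^1$ on the total space of $\mathcal V^0$. The *virtual pullback* $q^!$ is smooth pullback followed by the refined Euler class. We use the same notation for open substacks of linear stacks, and for towers of such.

This is the quasi-smooth pullback of the derived linear stack [Kh]. It depends only on the quasi-isomorphism class of $\mathcal V$. It commutes with proper pushforward, refined Gysin maps and cap products.

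**Lemma I.2.2.** *Suppose that $\mathcal X\to B$ is smooth, and let $W\subset\mathbb V(\mathcal V)$ be open. At each point $(x,\xi)$ of $W$, consider the map that sends a first-order deformation of $x$ in its fiber over $B$ to the obstruction in $H^1(\mathcal V_x)$ to extending $\xi$. If these maps are surjective, then $W\to B$ is smooth, and the composite*

$$H^{BM}_*(B)\to H^{BM}_*(\mathcal X)\xrightarrow{\,q^!\,}H^{BM}_*(W)$$

*is the smooth pullback.*

*Proof.* The hypothesis says that the section defining $W$ is transversal to the zero section in each fiber over $B$. Hence $W$ is smooth over $B$, and the refined Euler class is the Gysin map of a regular embedding. The claim follows from functoriality of Gysin maps. ∎

## I.3. The two actions

The stack of sequences (1) is open in the linear stack of $R\mathrm{Hom}(T,E)[1]$ over the stack of pairs $(T,E)$. It is also open in the linear stack of $R\mathrm{Hom}(G,T)$ over the stack of pairs $(T,G)$. Both complexes have amplitude $[0,1]$, since $\mathrm{Hom}(T,E)=0=\mathrm{Ext}^2(G,T)$. For fixed Chern characters, the projections to $G$ and to $E$ are proper, by the properness of Quot schemes and of spaces of husks [Ko]. Set

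$$e(a)m=(\mathrm{pr}_G)_*\,q_{T,E}^!(a\boxtimes m),\qquad f(a)m=(\mathrm{pr}_E)_*\,q_{T,G}^!(a\boxtimes m).$$

By [DPS], these formulas define a left and a right action of the COHA. By Lemma I.1.1, the spaces $\mathbf H_\alpha=PH_*(\mathfrak T_\alpha)$ form a subalgebra $\mathbf H$.

**Remark I.3.1** (K3 surfaces). On a K3 surface, the Harder–Narasimhan strata of $\mathfrak T_\alpha$ are iterated vector bundle stacks over products of stacks of semistable sheaves. These have pure Borel–Moore homology [Da]. Hence $\mathbf H$ is the whole COHA. △

For a family of sheaves $E$ and $\gamma\in H^*(S)$, put $p_i(\gamma)(E)=\int_S\mathrm{ch}_i(E)\gamma$. Let $\Lambda$ be the free supercommutative algebra on the symbols $p_i(\gamma)$ of positive degree, linear in $\gamma$. The remaining $p_i(\gamma)$ are constants once the Chern character is fixed. The algebra $\Lambda$ acts on $\mathbf V$ and on $\mathbf H$ by cap product. Since $\mathrm{ch}\,G=\mathrm{ch}\,E+\mathrm{ch}\,T$ in (1), the projection formula gives equalities of linear spans of operators on each $\mathbf V_v$:

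$$\Lambda\,e(\mathbf H_\alpha)=e(\mathbf H_\alpha)\,\Lambda,\qquad\Lambda\,f(\mathbf H_\alpha)=f(\mathbf H_\alpha)\,\Lambda. \tag{2}$$

**Definition I.3.2.** Let $\mathbf E_{w,v}$ be the space of linear maps $\varphi\colon\mathbf V_v\to\mathbf V_w$ with the following property: for each bounded open $\mathcal U\subset\mathfrak M_w$, the class $\varphi(m)|_{\mathcal U}$ depends only on the restriction of $m$ to some bounded open substack. The subspaces $\{\varphi:\varphi(-)|_{\mathcal U}=0\}$ form a basis of neighborhoods of zero, and composition is continuous. Closures in $\mathbf E=\bigoplus\mathbf E_{w,v}$ are taken in each summand.

Let $1_v$ be the identity of $\mathbf V_v$. Let $Y^+$, $Y^0$, $Y^-$ be the spans of the operators $e(a)1_v$, $\lambda1_v$, $f(a)1_v$ respectively, for $a\in\mathbf H$ and $\lambda\in\Lambda$. The *Yangian* $Y$ is the closure of the subalgebra of $\mathbf E$ generated by $Y^+$ and $Y^-$.

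Composites are described by the stacks of chains

$$\mathfrak W^\uparrow=\{E\subset G\supset E'\},\qquad\mathfrak W^\downarrow=\{E\supset F\subset E'\}.$$

On the first we put $T=G/E$ and $T'=G/E'$. On the second we put $T=E'/F$ and $T'=E/F$. Fix $\mathrm{ch}\,T=\alpha$, $\mathrm{ch}\,T'=\beta$ and $\mathrm{ch}\,E=v$. Each stack is then a two-step tower over $\mathfrak T_\beta\times\mathfrak T_\alpha\times\mathfrak M_v$, and base change gives

$$\begin{aligned}f(b)\,\lambda\,e(a)\,m&=(-1)^{|b||\lambda|}\,(\mathrm{pr}_{E'})_*\big(\lambda(G)\cap q_\uparrow^!(b\boxtimes a\boxtimes m)\big),\\ e(a)\,f(b)\,m&=(-1)^{|a||b|}\,(\mathrm{pr}_{E'})_*\,q_\downarrow^!(b\boxtimes a\boxtimes m).\end{aligned} \tag{3}$$

**Remark I.3.3.** The right-hand sides of (3) make sense with any $c\in PH_*(\mathfrak T_\beta\times\mathfrak T_\alpha)$ in place of $b\boxtimes a$. Since $\mathrm{pr}_{E'}$ is proper, their restrictions to a bounded open $\mathcal U$ depend only on the restriction of $c$ to a bounded open substack. There, $c$ is a finite sum of exterior products of elements of $\mathbf H$, by Lemma I.1.1. △

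# Part II. Sheaves on thickened curves: Foundations

In this part we construct models of the Hecke correspondences over a smooth base and study their pure classes. Fix $k\ge1$ and let $\Pi=|\mathcal O(k)|$. We write $D$ for a member of $\Pi$ and also for the universal divisor, and $I$ for its ideal.

## II.1. Perfect sheaves

A coherent sheaf $\mathcal E$ on $nD$ is *perfect* if it has locally finite projective dimension over $\mathcal O_{nD}$. By the Auslander–Buchsbaum formula, it then has projective dimension at most one and is locally free outside a finite set. The local-to-global spectral sequence gives

$$\mathrm{Ext}^2_{nD}(\mathcal E,\mathcal N)=0\quad\text{for every coherent }\mathcal N. \tag{4}$$

Let $\mathfrak M_n\to\Pi$ be the stack of perfect sheaves on $nD$. It is open in the relative stack of coherent sheaves. Obstructions to lifting a perfect complex across a square-zero extension lie in groups of the form (4). Hence $\mathfrak M_n\to\Pi$ is smooth, and the truncation maps $\mathfrak M_{n+1}\to\mathfrak M_n$ are smooth and surjective.

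A torsion-free sheaf on $S$ has a two-term locally free resolution, and the equation of $nD$ is a non-zero-divisor on it. Restriction therefore defines a morphism

$$\rho\colon\Pi\times\mathfrak M\to\mathfrak M_n .$$

**Remark II.1.1** (Local lifts). A family $\mathcal E$ in $\mathfrak M_n$ is locally the cokernel of a matrix that is fiberwise injective modulo $I$. Lifting the matrix gives, locally on $S$, a flat family $E$ with $E|_{nD}=\mathcal E$ whose fibers have no $I$-torsion. Conversely, any such family restricts to a flat family of perfect sheaves on every thickening of $D$. We use local lifts to describe subquotients of $\mathcal E$, and to see that they are flat and perfect. △

**Remark II.1.2** (Formal lifts). At a complex point, successive lifting gives a coherent sheaf $E$ without $I$-torsion on the formal completion $\widehat S$ of $S$ along $D$, with $E|_{nD}=\mathcal E$. Any coherent sheaf $E$ on $\widehat S$ without $I$-torsion satisfies

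$$\mathrm{Ext}^2_{\widehat S}(E,\mathcal N)=0\quad\text{for every coherent }\mathcal N. \tag{5}$$

Indeed, the underlying space has dimension one, $\mathcal Ext^1(E,\mathcal N)$ has finite support, and $\mathcal Ext^2(E,\mathcal N)=0$. △

**Notation II.1.3.** Given a bounded open $X\subset\mathfrak M_v$, choose bounded open substacks $M_n\subset\mathfrak M_n$ containing $\rho(\Pi\times X)$. We require that $M_{n+1}$ maps to $M_n$, and that the sheaves in $M_n$, viewed on $S$, have the same Chern character as $E|_{nD}$ for $E\in X$.

The map $j=(\rho,\mathrm{pr}_X)\colon\Pi\times X\to M_n\times X$ is a section of a smooth morphism, so it has a refined Gysin map. For a stack $\mathcal X$ over $M_n$, put $\mathcal X_X=\mathcal X\times_{M_n}(\Pi\times X)$. For $\gamma\in H^{BM}_*(\mathcal X)$ and $m\in\mathbf V_v$, put

$$\gamma\bullet m=j^!(\gamma\boxtimes m|_X)\in H^{BM}_*(\mathcal X_X).$$

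In the variable $\gamma$, this commutes with proper pushforward, virtual pullback and cap product. It does not change when $\gamma$ is pulled back along $M_{n'}\to M_n$. For a stack $B$ over $\Pi$ and a class $c$ on $B$, the pullback of $c$ to $B\times_\Pi M_n$ satisfies

$$(\mathrm{pr}^*c)\bullet m=c\boxtimes m|_X. \tag{6}$$

## II.2. Universal Hecke correspondences

Fix $v$, $X$ and the $M_n$ as above, and a second Chern character $w$. Let $n\ge2$. Over $M_n$, consider the sheaves

$$\mathcal Q=(\mathcal E/I^2\mathcal E)\otimes I^{-1},\qquad\mathcal K=I\mathcal Q .$$

In terms of a local lift, $\mathcal Q=E(D)/E(-D)$ and $\mathcal K=E/E(-D)$.

**Construction II.2.1.** Let $Z_n\to M_n$ be the relative Quot scheme of subsheaves $\mathcal K'\subset\mathcal Q$ with $\mathrm{ch}\,\mathcal K'-\mathrm{ch}\,\mathcal K=w-v$. For $\alpha,\beta\in N^+$ with $\alpha-\beta=w-v$, define the following stacks.

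- $B(\alpha,\beta)\subset\Pi\times\mathfrak T_\beta\times\mathfrak T_\alpha$ is the closed substack of triples $(D,T',T)$ with $IT=IT'=0$.
- $W_n^\uparrow(\alpha,\beta)$ parametrizes chains $\mathcal K\subset\mathcal K^+\supset\mathcal K'$ in $\mathcal Q$, with flat quotients, such that $T=\mathcal K^+/\mathcal K$ and $T'=\mathcal K^+/\mathcal K'$ define a point of $B(\alpha,\beta)$.
- $W_n^\downarrow(\alpha,\beta)$ is defined in the same way by chains $\mathcal K\supset\mathcal K^-\subset\mathcal K'$, with $T=\mathcal K'/\mathcal K^-$ and $T'=\mathcal K/\mathcal K^-$.

We often omit $(\alpha,\beta)$. Both $W_n^\uparrow$ and $W_n^\downarrow$ are proper over $M_n$, and hence over $Z_n$.

For a local or formal lift $E$, the subsheaves $\mathcal K^+,\mathcal K^-,\mathcal K'$ correspond to sheaves $G,F,E'$ between $E(-D)$ and $E(D)$. The sheaves $G|_{(n-1)D}$ and $F|_D$ are subquotients of $\mathcal E\otimes I^{-1}$ and of $\mathcal E$ respectively. They are therefore globally defined, and they are flat and perfect by Remark II.1.1.

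It follows that both stacks are towers over $B\times_\Pi M_n$ in the sense of Construction I.2.1.

- For $W_n^\uparrow$, choose an injection $T\to E|_D(D)$ and then a surjection $G|_D\to T'$.
- For $W_n^\downarrow$, choose a surjection $E|_D\to T'$ and then an injection $T\to F|_D(D)$.

The complexes used here are $R\mathrm{Hom}_D(\mathcal G,T')$ and $R\mathrm{Hom}_D(T,\mathcal G(D))$, with $\mathcal G$ perfect. On a bounded stack, the first is represented by two vector bundles in degrees $0$ and $1$: take a surjection $\mathcal O_D(-N)^{\oplus\nu}\to\mathcal G$ with $N\gg0$ and use (4). The same then holds for the second, by duality on the Gorenstein curve $D$.

For a torsion-free sheaf $G$ on $S$, adjunction and Grothendieck duality give

$$R\mathrm{Hom}_D(G|_D,T')=R\mathrm{Hom}_S(G,T'),\qquad R\mathrm{Hom}_D(T,G|_D(D))=R\mathrm{Hom}_S(T,G)[1], \tag{7}$$

also in families, and likewise on $\widehat S$. Under the second isomorphism, injections correspond to torsion-free extensions. Consequently $(W_n^\uparrow)_X$ and $(W_n^\downarrow)_X$, together with their virtual pullbacks, are the base changes of $\mathfrak W^\uparrow$ and $\mathfrak W^\downarrow$ along

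$$B\times X\to\mathfrak T_\beta\times\mathfrak T_\alpha\times\mathfrak M_v .$$

Let $W_n^\circ\subset W_n^\uparrow$ be the open substack where $\mathcal K^+=\mathcal K+\mathcal K'$, that is, where $G\to T\oplus T'$ is surjective. Taking $F$ to be the kernel of this map identifies $W_n^\circ$ with the open substack of $W_n^\downarrow$ where $\mathcal K^-=\mathcal K\cap\mathcal K'$. The identification is over $B$ and over $Z_n$.

**Proposition II.2.2.** *The morphism $W_n^\circ\to B$ is smooth. For $c\in H_*^{BM}(B)$, both $q_\uparrow^!\mathrm{pr}^*c$ and $q_\downarrow^!\mathrm{pr}^*c$ restrict on $W_n^\circ$ to the smooth pullback of $c$. The same holds after any base change $\widetilde B\to B$.*

*Proof.* We apply Lemma I.2.2 twice to each tower. At a complex point, choose a formal lift $E$. All Ext groups below are taken on $\widehat S$, using (7).

For the first step of either tower, deform $E$ by classes in $\mathrm{Ext}^1(E,E)$ and truncate.

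For the second step of $W^\uparrow$, we need deformations of the surjection $G\to T$ with $T$ fixed. A class in $\mathrm{Ext}^1(G,E)$ gives one, and it deforms $G$ by its image in $\mathrm{Ext}^1(G,G)$. For the second step of $W^\downarrow$, a class in $\mathrm{Ext}^1(E,F)$ deforms $E\to T'$ with $T'$ fixed, and it deforms the kernel $F$ by its restriction to $\mathrm{Ext}^1(F,F)$.

The obstruction maps are Yoneda products. They fit into the following exact sequences, where the second steps are considered at points of $W_n^\circ$.

| Step | Exact sequence, starting with the obstruction map | Induced by |
|---|---|---|
| $W^\uparrow$, first | $\mathrm{Ext}^1(E,E)\to\mathrm{Ext}^2(T,E)\to\mathrm{Ext}^2(G,E)$ | $E\to G\to T$ |
| $W^\uparrow$, second | $\mathrm{Ext}^1(G,E)\to\mathrm{Ext}^1(G,T')\to\mathrm{Ext}^2(G,F)$ | $F\to E\to T'$ |
| $W^\downarrow$, first | $\mathrm{Ext}^1(E,E)\to\mathrm{Ext}^1(E,T')\to\mathrm{Ext}^2(E,F)$ | $F\to E\to T'$ |
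| $W^\downarrow$, second | $\mathrm{Ext}^1(E,F)\to\mathrm{Ext}^2(T,F)\to\mathrm{Ext}^2(G,F)$ | $E\to G\to T$ |

In the last row we use that $G$ is the pushout of $E'$ along $F\to E$. In every row the final group vanishes by (5), so the obstruction map is surjective. ∎

**Notation II.2.3** (Relative position). Let $Z_n^\alpha\subset Z_n$ be the locus where $\mathrm{ch}\big((\mathcal K+\mathcal K')/\mathcal K\big)=\alpha$. By generic flatness, the set $\mathcal S$ of those $\alpha$ with $Z_2^\alpha\ne\emptyset$ is finite.

The image of $W_n^\uparrow(\alpha,\beta)$ contains $Z_n^\alpha$ and lies in $\bigcup_{\alpha'\le\alpha}Z_n^{\alpha'}$. The preimage of $Z_n^\alpha$ is $W_n^\circ(\alpha,\beta)$. The same statements hold for $W_n^\downarrow(\alpha,\beta)$. Hence, if $\Sigma\subset\mathcal S$ is downward closed, then $Z_n^\Sigma=\bigcup_{\alpha\in\Sigma}Z_n^\alpha$ is a finite union of images of proper maps, and is closed.

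## II.3. Tautological generation

We now describe the pure cohomology of a stack of surjections. Let $\widetilde B$ be a smooth bounded stack over $\Pi$, let $C=nD$, and let $\mathcal T$ be a flat family of coherent sheaves on $C$ over $\widetilde B$. The sheaves $\mathcal T$ need not be perfect or pure.

Let $\mathcal Y\subset\widetilde B\times_\Pi\mathfrak M_n$ be a bounded open substack, with universal perfect sheaf $\mathcal G$. Assume that $\mathcal T$ and $\mathcal G$ have constant Hilbert polynomials. Let $\mathcal P\to\mathcal Y$ be the stack of surjections $\mathcal G\to\mathcal T$. It is smooth over $\widetilde B$ by Lemma I.2.2, because $\mathrm{Ext}^1_C(\mathcal G,\mathcal G)\to\mathrm{Ext}^1_C(\mathcal G,\mathcal T)$ is surjective by (4).

Fix a Chern character $v'$, and let $\mathcal Y_S\subset\widetilde B\times\mathfrak M_{v'}$ be the preimage of $\mathcal Y$ under $G\mapsto G|_C$. We say that $u\in PH^*(\mathcal Y)$ is *tautological* if its pullback to $\mathcal Y_S$ is a finite sum $\sum_i\lambda_i(G)\,x_i$ with $\lambda_i\in\Lambda$ and $x_i\in PH^*(\widetilde B)$.

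**Theorem II.3.1.** *Every class in $PH^*(\mathcal P)$ is the pullback of a tautological class on $\mathcal Y$.*

**Recollection II.3.2** (Stable pairs). Let $K$ be a coherent sheaf on $S$ and let $\delta>0$ be rational. Consider nonzero maps $s\colon K\to\mathcal N''$, where $\mathcal N''$ is pure of dimension one with Hilbert polynomial $dt+\chi$. Such a pair is *$\delta$-stable* if every nonzero proper subsheaf $J\subset\mathcal N''$ satisfies

$$\frac{\chi(J)+\epsilon\delta}{d(J)}<\frac{\chi+\delta}{d},$$

where $\epsilon=1$ if $J\supset\mathrm{im}\,s$ and $\epsilon=0$ otherwise.

If $d!\,\delta\notin\mathbb Z$, equality cannot occur. The stable pairs then have a projective fine moduli scheme [Wa, Theorem 3.8], [Li, Theorem 1]. The slopes of subsheaves of $\mathcal N''$ are at most $(\chi+\delta)/d$. So the sheaves $\mathcal N''$ lie in a bounded family that does not depend on $K$ [HL, Theorem 3.3.7].

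If $K$ is a family of sheaves on $C$ over a base $U$, the stable pairs whose target is an $\mathcal O_C$-module form a space proper over $U$. Indeed, locally on $U$, the sheaf $K$ is a quotient of a constant sheaf $K_0$, and this space is closed in the product of $U$ with the moduli scheme for $K_0$.

*Proof of Theorem II.3.1.* Let $\mathcal N=\ker(\mathcal G\to\mathcal T)$, with Hilbert polynomial $P$. Let $\mathcal P_{\le\ell}$ be the locus where the maximal zero-dimensional subsheaf of $\mathcal N$ has length at most $\ell$. It is open, since its complement is the image of a relative Quot scheme. It equals $\mathcal P$ for large $\ell$.

By induction on $\ell$, it suffices to prove the following. *If $y\in PH^j(\mathcal P_{\le\ell})$ vanishes on $\mathcal P_{\le\ell-1}$, then $y$ is the pullback of a tautological class.*

Let $\mathcal R\to\mathcal P_{\le\ell}$ be the relative Quot scheme of quotients $\mathcal N\to\mathcal N_1$ with Hilbert polynomial $P-\ell$. The kernel of such a quotient is the maximal zero-dimensional subsheaf, so $\mathcal N_1$ is pure or zero. The image of $\mathcal R$ is the complement of $\mathcal P_{\le\ell-1}$. We may assume that $\mathcal R\neq\emptyset$. Write $P-\ell=dt+\chi$.

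*Step 1: the stability parameter.* If $d>0$, choose a rational $\delta>0$ with $d!\,\delta\notin\mathbb Z$, so large that the following hold.

(a) For every nonzero subsheaf $J$ of a sheaf $\mathcal N_1$ parametrized by $\mathcal R$, we have $\chi(J)/d(J)<(\chi+\delta)/d$.

(b) For every quotient $J$ of a sheaf $\mathcal N$ parametrized by $\mathcal P$, with $0<d(J)<d$, we have $(\chi(J)+\delta)/d(J)>(\chi+\delta)/d$.

This is possible because $\chi(J)\le h^0(\mathcal N_1)$ in (a) and $\chi(J)\ge-h^1(\mathcal N)$ in (b). By (a), every surjection onto a sheaf $\mathcal N_1$ is a stable pair. If $d=0$, then $\mathcal N_1=0$, and below the only "stable pair" is understood to be the map to $\mathcal N''=0$.

*Step 2: framing.* Choose $N$ such that $\mathcal G(N)$ and $\mathcal T(N)$ are fiberwise globally generated, and such that $H^1$ vanishes on $\mathcal G(N)$, $\mathcal T(N)$, $\mathcal N(N)$, and on $\mathcal N''(N)$ for every target $\mathcal N''$ of a $\delta$-stable pair. The last condition can be met because the bound in Recollection II.3.2 is independent of the source.

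Put $L=\mathcal O_S(-N)^{\oplus\nu}$ with $\nu\gg j$. Let $U\to\widetilde B$ be the stack of surjections $L\to\mathcal T$, and let $\mathcal P^\sharp\to\mathcal P_{\le\ell}$ be the stack of surjections $L\to\mathcal G$. By Recollection I.1.2, these two maps and their base changes induce isomorphisms on cohomology in degrees at most $j$.

Over $U$, put $K=\ker(L|_C\to\mathcal T)$. Over $\mathcal P^\sharp$, the sheaf $\mathcal A=\ker(L|_C\to\mathcal G)$ is a vector bundle on $C$, and there is an exact sequence

$$0\to\mathcal A\to K\to\mathcal N\to0 .$$

This identifies $\mathcal P^\sharp$ with an open substack of $\mathrm{Quot}_U(K,P)$. By (4),

$$\mathrm{Ext}^1_C(\mathcal A,J)=0\quad\text{whenever }H^1(J(N))=0. \tag{8}$$

In particular, $\mathcal P^\sharp\to U$ is smooth of relative dimension $\dim\mathrm{Hom}(\mathcal A,\mathcal N)$.

*Step 3: compactification.* Let $Q\to U$ be the nested Quot scheme of surjections $K\to\mathcal N'\to\mathcal N_1'$ with Hilbert polynomials $P$ and $P-\ell$. Put $\mathcal N_0'=\ker(\mathcal N'\to\mathcal N_1')$. Let $\mathbb S\to U$ be the space of stable pairs $K\to\mathcal N''$ on $C$ with Hilbert polynomial $P-\ell$. Both $Q$ and $\mathbb S$ are proper over $U$.

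The preimage of $\mathcal P^\sharp$ in $Q$ is $\mathcal R^\sharp=\mathcal R\times_{\mathcal P}\mathcal P^\sharp$. By (a), the surjection $K\to\mathcal N_1'$ defines a morphism $\mathcal R^\sharp\to\mathbb S$. Take the closure of its graph in $Q\times_U\mathbb S$, and let $R$ be the disjoint union of resolutions of the irreducible components of this closure.

Then $R$ is smooth and is proper over $U$. The preimage $R^\circ\subset R$ of $\mathcal R^\sharp\subset Q$ is dense and lies over the graph. The map $\phi\colon R^\circ\to\mathcal P^\sharp$ is proper, and its image is the preimage of $\mathcal P_{\le\ell}\smallsetminus\mathcal P_{\le\ell-1}$. By Lemma I.1.1 there is a class $\theta\in PH^*(R)$ with

$$y|_{\mathcal P^\sharp}=\phi_*(\theta|_{R^\circ}). \tag{9}$$

Let $R^1\supset R^\circ$ be the open substack of $R$ where $K\to\mathcal N''$ is surjective. The quotients $\mathcal N''$ and $\mathcal N_1'$ of $K$ agree on $R^\circ$. They therefore agree on $R^1$, since $R^1$ is reduced and Quot schemes are separated.

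*Step 4: the graph of $\phi$ is an Euler class.* On the smooth stack $\mathcal P^\sharp\times_UR$, consider

$$\mathcal V''=\mathrm{Hom}_C(\mathcal A,\mathcal N''),\qquad\mathcal V_0=\mathrm{Hom}_C(\mathcal A,\mathcal N_0').$$

These are vector bundles by (8). The composite $\mathcal A\to K\to\mathcal N''$ is a section $s''$ of $\mathcal V''$.

We claim that the zero locus of $s''$ lies in $\mathcal P^\sharp\times_UR^1$. At a zero, $K\to\mathcal N''$ factors through $\mathcal N$. Let $J\subset\mathcal N''$ be its image. We may assume $d>0$, so that $J\ne0$. Stability and (b) force $d(J)=d$. Thus $J$ is the quotient of $\mathcal N$ by its maximal zero-dimensional subsheaf. That subsheaf has length at most $\ell$, so $\chi(J)\ge\chi$, and $J=\mathcal N''$. This proves the claim.

On $\mathcal P^\sharp\times_UR^1$ there is an exact sequence of vector bundles

$$0\to\mathcal V_0\to\mathcal V'=\mathrm{Hom}_C(\mathcal A,\mathcal N')\to\mathcal V''\to0 .$$

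The composite $\mathcal A\to K\to\mathcal N'$ is a section $s'$ of $\mathcal V'$ lifting $s''$. Its zero scheme is the locus where $\mathcal N=\mathcal N'$ as quotients of $K$, since the two have the same Hilbert polynomial. This is the graph of $\phi$. By Step 2, its codimension is the rank of $\mathcal V'$, so its class is the refined Euler class of $s'$.

The pushforward of this class to the zero locus of $s''$ is $c_{\rm top}(\mathcal V_0)$ times the refined Euler class of $s''$. By the claim, this zero locus is closed in the whole of $\mathcal P^\sharp\times_UR$. Hence the class of the graph in $\mathcal P^\sharp\times_UR$ is $c_{\rm top}(\mathcal V_0\oplus\mathcal V'')$, and (9) becomes

$$y|_{\mathcal P^\sharp}=(\mathrm{pr}_{\mathcal P^\sharp})_*\big(c_{\rm top}(\mathcal V_0\oplus\mathcal V'')\cup\theta\big). \tag{10}$$

*Step 5: descent.* In K-theory,

$$[\mathcal V_0\oplus\mathcal V'']=[R\mathrm{Hom}_C(L|_C,\mathcal N_0'\oplus\mathcal N'')]-[R\mathrm{Hom}_C(\mathcal G,\mathcal N_0'\oplus\mathcal N'')]. \tag{11}$$

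The right-hand side does not involve the maps $L\to\mathcal G\to\mathcal T$, so it is defined on $\mathcal Y\times_{\widetilde B}R$. Let $\varepsilon$ be its Chern class in the degree given by its rank, on each connected component.

The proper map $R\to U$ between smooth stacks defines a pushforward in cohomology on each of its base changes, compatibly with pullback. Push $\varepsilon\cup\theta$ forward to $\mathcal Y\times_{\widetilde B}U$ and take the part of degree $j$. By Step 2, it is the pullback of a class $u\in PH^j(\mathcal Y)$. By (10), $u$ and $y$ agree on $\mathcal P^\sharp$, and hence on $\mathcal P_{\le\ell}$.

Over $\mathcal Y_S$ we have $\mathcal G=G|_C$, and the last term of (11) is $R\mathrm{Hom}_S(G,\mathcal N_0'\oplus\mathcal N'')$. By Grothendieck–Riemann–Roch and the Künneth formula, $\varepsilon\cup\theta$ is there in the image of $\Lambda\otimes PH^*(R)$. Its pushforward is therefore in the image of $\Lambda\otimes PH^*(U)$. Since $U\to\widetilde B$ and its base change to $\mathcal Y_S$ are isomorphisms on cohomology in degrees at most $j$, the class $u$ is tautological. ∎

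# Part III. The Yangian of a surface: Applications

We now return to operators on $\mathbf V$ and prove the theorems of the introduction.

## III.1. The straightening law

Keep the notation of §II.2. The first step extends a class on $W^\circ$ to a normally ordered class on $W^\uparrow$.

**Lemma III.1.1.** *Let $\gamma^\circ\in PH_*(W_n^\circ(\alpha,\beta))$. There is a class $\gamma'\in PH_*(W_{n+2}^\uparrow(\alpha,\beta))$ whose restriction to $W^\circ_{n+2}$ is the pullback of $\gamma^\circ$, and which satisfies*

$$\gamma'\bullet m=\sum_i\lambda_i(G)\cap q_\uparrow^!(c_i\boxtimes m)\qquad\text{for all }m\in\mathbf V_v, \tag{12}$$

*for finitely many $c_i\in PH_*(B(\alpha,\beta))$ and $\lambda_i\in\Lambda$.*

*Proof.* Choose a bounded open $B_0\subset B$ containing the image of $W_n^\uparrow$, and a proper surjection $\widetilde B\to B_0$ with $\widetilde B$ smooth. Denote base change to $\widetilde B$ by a tilde. By Proposition II.2.2, $\widetilde W_n^\circ$ is smooth. By Lemma I.1.1, $\gamma^\circ$ is the pushforward of $y\cap[\widetilde W_n^\circ]$ for some $y\in PH^*(\widetilde W_n^\circ)$.

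The sheaf $\mathcal G=G|_{(n+1)D}$ defines a morphism

$$g\colon\widetilde W^\uparrow_{n+2}\to\widetilde B\times_\Pi\mathfrak M_{n+1}.$$

It has constant Hilbert polynomial, since $[\mathcal G]=[E|_{(n+1)D}]+[T]-[T\otimes I^{n+1}]$. Choose a bounded open $\mathcal Y$ containing the image of $g$, on which this polynomial is constant. Form $\mathcal P$ as in §II.3, with $C=(n+1)D$, $\mathcal T=T\oplus T'$ and $v'=v+\alpha$. The surjection $G\to T\oplus T'$ lifts $g$ to a morphism $\widetilde W_{n+2}^\circ\to\mathcal P$.

Conversely, take a family in $\mathcal P$, with a local lift $G$ of $\mathcal G$. Put $E=\ker(G\to T)$ and $E'=\ker(G\to T')$. Since $IG\subset E\cap E'$ and $n\ge2$, the sheaves

$$E/I^nE,\qquad IG/I^2E,\qquad IE'/I^2E$$

are subquotients of $\mathcal G$, and so are globally defined. The first is a perfect sheaf $\mathcal E$ on $nD$. The other two, twisted by $I^{-1}$, give subsheaves $\mathcal K^+$ and $\mathcal K'$ of $\mathcal Q$. We obtain a morphism $\mathcal P'\to\widetilde W_n^\circ$ on the open substack $\mathcal P'\subset\mathcal P$ where $\mathcal E\in M_n$. The composite

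$$\widetilde W_{n+2}^\circ\to\mathcal P'\to\widetilde W_n^\circ$$

is the truncation map.

Pull $y$ back to $\mathcal P'$, extend it to a pure class on the smooth stack $\mathcal P$, and apply Theorem II.3.1. This gives a tautological $u\in PH^*(\mathcal Y)$ such that $g^*u$ and $y$ agree on $\widetilde W_{n+2}^\circ$. Let $\gamma'$ be the pushforward to $W^\uparrow_{n+2}$ of

$$g^*u\cap q_\uparrow^!\,\mathrm{pr}^*[\widetilde B].$$

It has the required restriction by Proposition II.2.2. Write $u=\sum\lambda_i(G)x_i$ on $\mathcal Y_S$. Then (6) gives (12), where $c_i$ is any pure extension to $B$ of the pushforward of $x_i\cap[\widetilde B]$ to $B_0$. ∎

Now fix a bounded open $\mathcal U\subset\mathfrak M_w$. Choose $X$ so large that it contains every $E\in\mathfrak M_v$ such that

$$E'(-D)\subset E\subset E'(D)\quad\text{for some }E'\in\mathcal U\text{ and }D\in\Pi. \tag{13}$$

This is possible because such triples $(D,E',E)$ form a relative Quot scheme over $\Pi\times\mathcal U$. The inclusions in (13) are symmetric in $E$ and $E'$. Hence this Quot scheme is the open part of $(Z_n)_X$ where $E'\in\mathcal U$, and that part is proper over $\mathcal U$.

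For $\gamma\in PH_*(Z_n)$, restrict $\gamma\bullet m$ to this part and push it forward to $\mathcal U$. This defines an operator

$$\langle\gamma\rangle\colon\mathbf V_v\to H^{BM}_*(\mathcal U).$$

All of these operators can be normally ordered.

**Proposition III.1.2.** *Let $\Sigma\subset\mathcal S$ be downward closed and let $\gamma\in PH_*(Z_n^\Sigma)$. Then $\langle\gamma\rangle$ is the restriction to $\mathcal U$ of a finite sum $\sum_if(b_i)\lambda_ie(a_i)$, where $a_i\in\mathbf H_{\alpha_i}$, $b_i\in\mathbf H_{\alpha_i+v-w}$, $\lambda_i\in\Lambda$ and $\alpha_i\in\Sigma$.*

*Proof.* We use induction on the size of $\Sigma$, for all $n$ at once. The case $\Sigma=\emptyset$ is trivial. Let $\alpha$ be maximal in $\Sigma$ and put $\beta=\alpha+v-w$. Then $Z_n^\alpha$ is open in $Z_n^\Sigma$, and $W_n^\circ(\alpha,\beta)\to Z_n^\alpha$ is proper and surjective. By Lemma I.1.1, the restriction of $\gamma$ to $Z_n^\alpha$ is the pushforward of a pure class $\gamma^\circ$.

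Take $\gamma'$ as in Lemma III.1.1, and let $\gamma''$ be its pushforward to $Z_{n+2}^\Sigma$. Push the classes $c_i$ of (12) forward along the proper map $B\to\mathfrak T_\beta\times\mathfrak T_\alpha$. Every chain $E\subset G\supset E'$ lying over $B$, with $E'\in\mathcal U$, satisfies (13), and so has $E\in X$. By (3) and Remark I.3.3, $\langle\gamma''\rangle$ is therefore a sum of the required form with all $\alpha_i=\alpha$.

Replace $\gamma$ by its pullback to $Z_{n+2}$, which does not change $\langle\gamma\rangle$. Then $\gamma-\gamma''$ vanishes on $Z_{n+2}^\alpha$. By Lemma I.1.1, it comes from a pure class on $Z_{n+2}^{\Sigma\smallsetminus\{\alpha\}}$, to which the induction hypothesis applies. ∎

**Theorem III.1.3.** *Let $a\in\mathbf H_\alpha$, $b\in\mathbf H_\beta$ and $w=v+\alpha-\beta$. On every bounded open $\mathcal U\subset\mathfrak M_w$, the operator $[e(a),f(b)]1_v$ agrees with an element of*

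$$\sum_{\kappa\in N^+\smallsetminus\{0\}}f(\mathbf H_{\beta-\kappa})\,\Lambda\,e(\mathbf H_{\alpha-\kappa})\,1_v .$$

*Proof.* We may assume that $a$ and $b$ are homogeneous. The pairs $(T',T)$ that occur in $\mathfrak W^\uparrow$ or $\mathfrak W^\downarrow$ with $E'\in\mathcal U$ lie in a bounded open $O\subset\mathfrak T_\beta\times\mathfrak T_\alpha$. By Noetherian induction there is a $k$ such that every pair in $O$ is annihilated by some nonzero section of $\mathcal O(k)$. Take $\Pi=|\mathcal O(k)|$, and choose $X$ as in (13).

The map $B(\alpha,\beta)\to\mathfrak T_\beta\times\mathfrak T_\alpha$ is proper, and it is surjective over $O$. By Lemma I.1.1, there is $c\in PH_*(B(\alpha,\beta))$ whose pushforward agrees with $b\boxtimes a$ on $O$. Let $\gamma^\uparrow,\gamma^\downarrow\in PH_*(Z_2^\Sigma)$ be the pushforwards of $q_\uparrow^!\mathrm{pr}^*c$ and $q_\downarrow^!\mathrm{pr}^*c$, where $\Sigma=\{\alpha'\in\mathcal S:\alpha'\le\alpha\}$. By (3) and (6),

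$$\big([e(a),f(b)]\,m\big)\big|_{\mathcal U}=(-1)^{|a||b|}\,\langle\gamma^\downarrow-\gamma^\uparrow\rangle\,m .$$

By Proposition II.2.2, the two classes agree on the open subset $Z_2^\alpha$ of $Z_2^\Sigma$, which may be empty. Their difference thus comes from a pure class on $Z_2^{\Sigma\smallsetminus\{\alpha\}}$. Apply Proposition III.1.2. ∎

## III.2. Twists, localization and triangular decomposition

Let $t_\pm\colon\Pi\times\mathfrak M\to\mathfrak M$ be the maps $(D,E)\mapsto E(\pm D)$. In families, the twist is by $\mathcal O_\Pi(\pm1)\boxtimes\mathcal O_S(\pm k)$. Each map is an automorphism of $\Pi\times\mathfrak M$ followed by the projection, so it is proper. Let $h\in H^2(\Pi)$ be the hyperplane class, and let $\Pi_j\subset\Pi$ be a linear subspace of dimension $j$.

**Lemma III.2.1.** *Let $u\in PH^*(\mathfrak M_1)$. On $\mathbf V_v$, the operator*

$$m\mapsto(t_\pm)_*\big(\rho^*u\cap([\Pi_j]\boxtimes m)\big)$$

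*belongs to $Y^\pm$.*

*Proof.* Let $\beta=\mathrm{ch}(E|_D)$ for $E\in\mathfrak M_v$. The part of $\mathfrak M_1$ with Chern character $\beta$ is open in $B(0,\beta)$. Extend the class $u\cap\mathrm{pr}^*[\Pi_j]$ from this part to a pure class $c$ on $B(0,\beta)$. Let $b\in\mathbf H_\beta$ be the pushforward of $c$.

A surjection $E|_D\to T'$ with $\mathrm{ch}\,T'=\beta$ is an isomorphism. Hence $W_2^\downarrow(0,\beta)=W_2^\circ(0,\beta)=M_2$, and its map to $B(0,\beta)$ is truncation. By Proposition II.2.2, $q_\downarrow^!\mathrm{pr}^*c$ is the pullback of $u\cap\mathrm{pr}^*[\Pi_j]$ to $M_2$. The kernel of $E\to T'$ is $E(-D)$. So (6), applied for all $X$, shows that $f(b)1_v$ is the operator in the statement for $t_-$.

For $t_+$, take $\alpha=\mathrm{ch}(E|_D(D))$ and embed the same part of $\mathfrak M_1$ in $B(\alpha,0)$ by $\mathcal E\mapsto\mathcal E\otimes I^{-1}$. An injection $T\to E|_D(D)$ with $\mathrm{ch}\,T=\alpha$ is an isomorphism, and the same argument applies. ∎

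**Theorem III.2.2.** *We have $\tau^{\pm1}1_v\in Y^\pm$ for all $v$. The subalgebra $Y'=\bigcup_{j\ge0}\tau^jY^-$ contains $Y^0$ and is dense in $Y$.*

*Proof.* The first claim is Lemma III.2.1 with $k=1$, $j=0$ and $u=1$. It shows that the union defining $Y'$ is increasing and lies in $Y$. It is a subalgebra because $\tau$ normalizes $Y^-$. Put

$$\partial_j^\pm m=(t_\pm)_*([\Pi_j]\boxtimes m).$$

By the lemma, $\partial_j^-\in Y^-$. We omit the idempotents $1_v$ from now on.

*Tautological classes.* Take $k=1$, and let $u$ be $p_{i+1}(\gamma)$ evaluated on the universal sheaf of $\mathfrak M_1$, regarded as a sheaf on $S$. With $H=c_1(\mathcal O(1))$, we have $\mathrm{ch}(E|_D)=\mathrm{ch}(E)\big(1-\exp(-H-h)\big)$. Hence

$$\rho^*u\equiv u_0+h\cdot p_i(\gamma)(E(-1))\pmod{h^2}$$

for a class $u_0$ on $\mathfrak M_v$. For $j=0$ and $j=1$, Lemma III.2.1 gives

$$\tau^{-1}u_0\in Y^-,\qquad\partial_1^-u_0+p_i(\gamma)\,\tau^{-1}\in Y^- .$$

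So $u_0\in Y'$, and then $p_i(\gamma)\in Y'$. Thus $Y^0\subset Y'$.

*The operators $\partial_j^+$.* Let $k$ be arbitrary. The automorphism $(D,E)\mapsto(D,E(\pm D))$ acts on $H_*(\Pi)\otimes\mathbf V$ by

$$[\Pi_j]\boxtimes m\mapsto\sum_{i\le j}[\Pi_i]\boxtimes\partial^\pm_{j-i}m .$$

These two triangular matrices are mutually inverse, with diagonal entries $\tau^{\pm k}$. Hence $\partial_j^+\in Y'$.

*Raising operators.* Let $a\in\mathbf H_\alpha$, and let $\mathcal U\subset\mathfrak M_{v+\alpha}$ be a bounded open substack. As in the proof of Theorem III.1.3, there are $k$, $X$ and a class $\gamma\in PH_*(W_2^\uparrow(\alpha,0))$ such that $e(a)m|_{\mathcal U}$ is the pushforward of $\gamma\bullet m$ under $\mathrm{pr}_G$.

Replacing $G$ by $F=G(-D)\subset E$ identifies $W_n^\uparrow(\alpha,0)$ with $W_n^\circ(0,\beta)=W_n^\uparrow(0,\beta)$, where $\beta=\mathrm{ch}(E/F)$. Apply Lemma III.1.1 to the latter stack. It gives

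$$\gamma\bullet m=\sum_i\lambda_i(E)\cap q^!(c_i\boxtimes m),\qquad c_i\in PH_*(B(0,\beta)),$$

where $q^!$ is now the virtual pullback that defines lowering operators.

Let $b_{ij}\in\mathbf H_\beta$ be the pushforward of $h^j\cap c_i$. Over $t_+^{-1}(\mathcal U)$, the pushforward of $\gamma\bullet m$ along the map $(D,F)$ to $\Pi\times\mathfrak M$ is $\sum_{i,j}\pm[\Pi_j]\boxtimes f(b_{ij})\lambda_im$. Since $G=t_+(D,F)$, we obtain

$$e(a)m=\sum_{i,j}\pm\,\partial_j^+f(b_{ij})\,\lambda_i\,m\qquad\text{on }\mathcal U,$$

with signs independent of $m$. The operator on the right lies in $Y'$. Hence $Y^+$ lies in the closure of $Y'$, which is therefore $Y$. ∎

**Theorem III.2.3.** *Let $Y_{\alpha,\beta}$ be the closure of $\sum_{\kappa\in N^+}\sum_vf(\mathbf H_{\beta-\kappa})\Lambda\,e(\mathbf H_{\alpha-\kappa})1_v$. On each $\mathbf V_v$, every word in raising, lowering and tautological operators of total raising weight $\alpha$ and total lowering weight $\beta$ lies in $Y_{\alpha,\beta}$. Moreover, $Y^0\subset Y$ and $Y=\overline{Y^-Y^0Y^+}$.*

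*Proof.* The module structures and (2) give

$$f(\mathbf H_{\beta'})\,Y_{\alpha,\beta}\subset Y_{\alpha,\beta+\beta'},\qquad\Lambda\,Y_{\alpha,\beta}\subset Y_{\alpha,\beta}.$$

Theorem III.1.3, together with (2) and the continuity of composition, gives $e(\mathbf H_{\alpha'})\,Y_{\alpha,\beta}\subset Y_{\alpha+\alpha',\beta}$. The first claim follows by induction on the length of the word. It implies $Y\subset\overline{Y^-Y^0Y^+}$. The reverse inclusion holds because $Y^0\subset Y$, by Theorem III.2.2. ∎

**Remark III.2.4** (Dependence on the rank). It is suggested in [DPS] that the Yangians acting in different ranks are isomorphic. No such isomorphism can match the generators $f(b)$. Indeed, take $D\in|\mathcal O(1)|$ smooth and $v=\mathrm{ch}(\mathcal O_S^{\oplus r})$. The class $b$ of Lemma III.2.1 with $f(b)1_v=\tau^{-1}1_v$ can be chosen supported on $\mathcal O_D$-modules of rank $r$. These are not quotients of torsion-free sheaves of smaller rank. So $f(b)$ is nonzero in rank $r$ and zero in every smaller rank. △

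## III.3. Faithfulness

The proof uses syzygy sheaves. On a K3 surface, this construction is Mukai's reflection in a line bundle.

**Theorem III.3.1.** *Assume that $H^1(S,\mathcal O_S)=0$ and that $\omega_S$ is globally generated. If $b\in H^{BM}_*(\mathfrak T_\beta)$ is nonzero, then $f(b)\ne0$.*

*Proof.* We may assume $\beta\ne0$. Choose a bounded open $O\subset\mathfrak T_\beta$ with $b|_O\ne0$. Choose $N$ such that, for all $T\in O$, the sheaf $T(N)$ is globally generated, $H^1(T(N))=H^1(T(N)\otimes\omega_S)=0$, and the map

$$H^0(T(N))\otimes H^0(\omega_S)\to H^0(T(N)\otimes\omega_S) \tag{14}$$

is surjective. The last condition can be met because $\omega_S$ is globally generated. Put

$$L=\mathcal O(-N),\qquad r=h^0(T(N)),\qquad E_T=\ker\big(H^0(T(N))\otimes L\to T\big).$$

By Serre duality, $\mathrm{Hom}(T,L)=\mathrm{Ext}^1(T,L)=0$, and the map $\mathrm{Ext}^2(T,L)\to\mathrm{Ext}^2(L^{\oplus r},L)$ is injective, being dual to (14). Since $H^1(\mathcal O_S)=0$, we get

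$$\mathrm{Hom}(E_T,L)=H^0(T(N))^\vee,\qquad\mathrm{Ext}^1(E_T,L)=0 .$$

Let $\mathcal U\subset\mathfrak M$ consist of the sheaves $E$ satisfying the following conditions:

- $\mathrm{Ext}^1(E,L)=0$ and $\dim\mathrm{Hom}(E,L)=r$;
- the map $E\to\mathrm{Hom}(E,L)^\vee\otimes L$ is injective, with cokernel $T\in O$;
- the induced map $\mathrm{Hom}(E,L)^\vee\to H^0(T(N))$ is bijective.

Where $\mathrm{Ext}^1(E,L)=0$, the spaces $\mathrm{Hom}(E,L)$ form a vector bundle compatible with base change. So these conditions are open, and $T\mapsto E_T$ is an isomorphism $O\simeq\mathcal U$.

The sheaf $L^{\oplus r}$ is rigid, so it defines an open substack $BGL_r\subset\mathfrak M$. Let $m$ be the fundamental class of its closure. Consider a sequence (1) with $E\in\mathcal U$ and $G$ in this closure. By semicontinuity, $\dim\mathrm{Hom}(G,L)\ge r$, so the injection $\mathrm{Hom}(G,L)\to\mathrm{Hom}(E,L)$ is bijective. Thus $E\to L^{\oplus r}$ extends to a map $G\to L^{\oplus r}$. This map is injective because $G$ is torsion-free, and it is an isomorphism because the Chern characters agree.

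The stack of these sequences therefore lies over $BGL_r$. It is the stack of triples consisting of $T\in O$, an $r$-dimensional vector space $V$, and an isomorphism $V\simeq H^0(T(N))$, which is $O$ itself. It is open in the vector bundle $\mathrm{Hom}(V\otimes L,T)$ over $O\times BGL_r$, where the virtual pullback is the smooth pullback. Hence $f(b)m|_{\mathcal U}=b|_O\ne0$. ∎

Operators of different weights $\beta$ shift the grading of $\mathbf V$ differently, so Theorem D follows.
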